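# Exact kernel for primordial-tensor-induced gravitational waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** An extra tensor field that mixes linearly with the metric after inflation generates stochastic gravitational waves (GWs). The existing WKB estimate finds that the GW energy is suppressed by the square of the coupling $\alpha$ unless the two sound speeds coincide, and that it never exceeds the energy of the extra field. We compute the transfer functions exactly, for any constant coupling, any sound speed $0<c_t\le1$ and any constant equation of state $-1/3<w<1$, and find that neither restriction holds. If a mode spends $N\gg1$ e-folds outside the horizon in the radiation era, the GW energy can reach $0.41N$ times that of the uncoupled extra field, with no resonance. GWs then carry all but a fraction $O(1/N)$ of the total tensor energy. For $\alpha^2N\gg1$ the weak-coupling efficiency is $\alpha^{-2}$ rather than $\alpha^2$. For weak time-dependent couplings acting outside the horizon, we prove an asymptotically sharp ceiling $N/2$.

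**Introduction.** Pulsar timing arrays (PTAs) and laser interferometers give access to primordial perturbations on scales far below those of the cosmic microwave background. Spectator fields with helicity-2 components are promising targets, since they source GWs at first order in perturbation theory [1,2].

Gorji and Sasaki [2] considered such a field $t_{ij}$, amplified during inflation and coupled to the metric in the radiation era. They took both tensors to be frozen until horizon re-entry and matched them there to WKB solutions. For $\alpha\ll1$ they obtained the efficiency

$$
\frac{\Omega_{\rm GW,r}}{\Omega_{t,\rm r}}\approx
\begin{cases}\alpha^2(1-c_t^2)^{-2}, & c_t<1,\\ \sin^2(\alpha\Delta\mathcal N/2), & c_t=1,\end{cases}\tag{1}
$$

where $\Delta\mathcal N$ counts e-folds after re-entry. The PTA interpretation of Ref. [3] relies on the resonant second line.

Later work has concentrated on mixing during inflation. Garriga et al. [4] studied it numerically and noted that it can spoil superhorizon freezing, but set the coupling to zero in the radiation era. Exact de Sitter solutions were found for scalars by Huenupi et al. [5] and for tensors by Gorji and Zhu [6]. Unequal sound speeds were treated in Ref. [7] by a Laplace transform, a method used at equal speeds by Belrhali, Poisson and Renaux-Petel (see [7]). Subhorizon oscillations were analyzed in Refs. [8,9]. To our knowledge, Eq. (1) remains the best available result for production after inflation.

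In this paper we solve that problem exactly. We generalize the integral-transform idea of Ref. [7] from plane waves to Bessel functions, which allows a whole family of power-law backgrounds. The solution shows that most of the signal can be produced before re-entry, a stage omitted in Eq. (1). This growth is a tensor analogue of the cumulative sourcing of curvature by a light entropy mode [10], and resembles the passive tensor mode of primordial magnetic fields [11].

**The model.** We use the action of Refs. [1,2], with a massless, canonically normalized extra field,

$$
S=\frac12\int d^3x\,d\tau\,a^2\Big[(\gamma_{ij}')^2-(\partial_l\gamma_{ij})^2+(t_{ij}')^2-c^2(\partial_lt_{ij})^2+2\alpha\frac{a'}{a}t^{ij}\gamma_{ij}'\Big].\tag{2}
$$

Here $\gamma_{ij}=M_{\rm Pl}h_{ij}/2$ and $c\equiv c_t$ is constant. The scale factor is $a\propto\tau^{\nu+1/2}$, and we define

$$
\nu=\frac{3(1-w)}{2(1+3w)}>0,\qquad b=\left(\nu+\tfrac12\right)\alpha,\qquad x=k\tau,\qquad D=x\frac{d}{dx}.
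$$

Radiation dominance corresponds to $\nu=1/2$ and $b=\alpha$. Each polarization obeys

$$
(D+2\nu)(D\gamma+bt)+x^2\gamma=0,\qquad (D+2\nu)Dt+c^2x^2t=bD\gamma,\tag{3}
$$

also when $b$ depends on time. The momenta are $p=x^{2\nu}(D\gamma+bt)$ and $q=x^{2\nu}Dt$. For any two solutions, Eq. (3) conserves

$$
\langle1,2\rangle=\frac{p_1\gamma_2-\gamma_1p_2+q_1t_2-t_1q_2}{2\nu}.\tag{4}
$$

As in Ref. [2], the coupling vanishes during inflation and the vacuum contribution to $\gamma$ is neglected. The coupling turns on at $\tau_0$, when the extra field has a frozen amplitude $t_0$ with spectrum $\mathcal P_t(k)$. Fields and momenta are continuous at that time, so

$$
(\gamma,p,t,q)=(0,0,t_0,0)\quad\text{at}\quad x_0=k\tau_0\equiv e^{-N}.\tag{5}
$$

These data do not stay frozen. For $x\ll1$ the gradient terms drop out and $p$ remains zero, which gives

$$
D\gamma=-bt,\qquad D^2t+2\nu Dt+b^2t=0.\tag{6}
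$$

This holds whether the coupling turns on suddenly or smoothly. Unless stated otherwise, we take $b$ to be a positive constant for $\tau>\tau_0$, since its sign can be absorbed in $t$. Then $t$ decays as a combination of $x^{-s_\pm}$, where

$$
s_\pm=\nu\pm\sqrt{\nu^2-b^2},\qquad s\equiv s_-=\frac{b^2}{2\nu}+O(b^4).\tag{7}
$$

Because $Dt+2\nu t-b\gamma$ is conserved by Eq. (6), $\gamma$ approaches $-2\nu t_0/b$. A weaker coupling acts for longer and eventually produces a larger metric perturbation.

**Tensor-induced GWs.** To follow the modes through re-entry, we introduce

$$
Z_\nu(z)=\frac{2}{\Gamma(\nu)}\left(\frac{iz}{2}\right)^{\nu}K_\nu(iz),\qquad Z_\nu(0)=1.
$$

In particular, $Z_{1/2}=e^{-iz}$ and $Z_{3/2}=(1+iz)e^{-iz}$. Bessel's equation and recurrence relation give

$$
\begin{aligned}
D(D-2\nu)Z_\nu(\omega x)&=-\omega^2x^2Z_\nu(\omega x),\\
(D-2\nu)Z_\nu(\omega x)&=-2\nu Z_{\nu+1}(\omega x).
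\end{aligned}\tag{8}
$$

We define the transfer functions by

$$
t_0\mathcal T_h=Z_{\nu+1}(x)\gamma+\frac{Z_\nu(x)D\gamma}{2\nu},\qquad
t_0\mathcal T_t=Z_{\nu+1}(cx)t+\frac{Z_\nu(cx)Dt}{2\nu}.\tag{9}
$$

These are Wronskians with free positive-frequency waves. For a free field that starts frozen, each right-hand side is constant and equals the frozen amplitude. At $x\gg1$ the GWs therefore have the same energy as those from an ordinary primordial spectrum $\mathcal P_h=4|\mathcal T_h|^2\mathcal P_t/M_{\rm Pl}^2$. In the radiation era, averaging over oscillations gives

$$
\Omega_{\rm GW,r}=|\mathcal T_h|^2\,\Omega_*,\qquad \Omega_{t,\rm r}=|\mathcal T_t|^2\,\Omega_*,\qquad \Omega_*=\frac{\mathcal P_t}{6M_{\rm Pl}^2}.\tag{10}
$$

Here $\Omega_*$ is the energy fraction that the extra field would have without mixing, so $|\mathcal T_h|^2$ is the efficiency. Ref. [2] normalizes Eq. (1) by $c^2\mathcal P_t/3M_{\rm Pl}^2$, which equals $\Omega_*$ at $c^2=1/2$.

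We first take $c<1$. Consider the auxiliary system

$$
\frac{du}{d\omega}+\frac{2\nu}{\omega}u=\frac{b\,\omega\,v}{\omega^2-c^2},\qquad
\frac{dv}{d\omega}=-\frac{b\,\omega\,u}{\omega^2-1},\tag{11}
$$

which is equivalent to a Heun equation in $\omega^2$. For $j=h,t$, let $(u_j,v_j)$ be the solution analytic at $\omega_h=1$ or $\omega_t=c$, respectively, with

$$
(u_h,v_h)\big|_{\omega=1}=(0,-b),\qquad (u_t,v_t)\big|_{\omega=c}=(b,0).\tag{12}
$$

At each point the residue matrix of Eq. (11) is nilpotent and annihilates the prescribed vector. The Frobenius series therefore exists, is unique, and is entire in $b$.

We continue these solutions along the half-lines $C_j$ from $\omega_j$ to $\omega_j-i\infty$, on which $Z_\nu(\omega x)$ decays exponentially. With $\hat\gamma=x^{2\nu}\gamma$ and $\hat t=x^{2\nu}t$, we set

$$
\begin{aligned}
\hat\gamma_j&=\delta_{jh}Z_\nu(x)+\int_{C_j}\frac{\omega\,u_j}{\omega^2-1}Z_\nu(\omega x)\,d\omega,\\
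\hat t_j&=\delta_{jt}Z_\nu(cx)+\int_{C_j}\frac{\omega\,v_j}{\omega^2-c^2}Z_\nu(\omega x)\,d\omega.
\end{aligned}\tag{13}
$$

The integrands are regular at the endpoints by Eq. (12).

To verify that these are exact solutions, write Eq. (3) as

$$
[D(D-2\nu)+x^2]\hat\gamma=-bD\hat t,\qquad [D(D-2\nu)+c^2x^2]\hat t=b(D-2\nu)\hat\gamma.
$$

By Eq. (8), the left-hand sides are $D(D-2\nu)U$ and $D(D-2\nu)V$, where $(U,V)=\int_{C_j}(u_j,v_j)Z_\nu(\omega x)\,d\omega/\omega$. On $Z_\nu(\omega x)$ the operator $D$ acts as $\omega\partial_\omega$. Integrating by parts and using Eqs. (11) and (12), we find

$$
(D-2\nu)U=-b\,\hat t_j,\qquad DV=b\,\hat\gamma_j,
$$

where the boundary terms supply the first terms of Eq. (13). Both field equations follow.

For $x\to\infty$ the integrals in Eq. (13) are dominated by $|\omega-\omega_j|\lesssim1/x$ and are smaller than the explicit term by $O(1/x)$. Solution $j$ thus becomes a free wave of type $j$. The two solutions and their complex conjugates have distinct frequencies and form a basis.

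The product (4) of the physical solution with solution $j$ consequently tends to the late-time value of $t_0\mathcal T_j$. Evaluating the same product at $x_0$ with Eqs. (5) and (8), we obtain

$$
\boxed{\;\mathcal T_j=\delta_{jt}Z_{\nu+1}(cx_0)+\int_{C_j}\frac{\omega\,v_j(\omega)}{\omega^2-c^2}\,Z_{\nu+1}(\omega x_0)\,d\omega\;}\tag{14}
$$

This is the exact kernel. It involves no expansion in $b$ or $x_0$ and no matching at the horizon.

For weak mixing, Eq. (14) can be evaluated to all orders in $b^2N$. Let $b$ be complex with $|b|\le\nu/2$. At large $|\omega|$ the vector $Y=\omega^s(u_j,v_j)^T$ satisfies

$$
\frac{dY}{d\ln\omega}=\left[\begin{pmatrix}s-2\nu&b\\-b&s\end{pmatrix}+O(|\omega|^{-2})\right]Y.
$$

The constant matrix has eigenvalues $0$ and $-2\sqrt{\nu^2-b^2}$, and the latter has negative real part bounded away from zero. Along $C_j$, $|\omega|$ increases and $\arg\omega$ is bounded. The forward propagator of this matrix is therefore bounded, and Grönwall's inequality bounds $Y$ uniformly in $\omega$ and $b$.

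It follows that $f_j=\omega^{2+s}v_j/(\omega^2-c^2)$ is uniformly bounded on $C_j$ and analytic in $b$. By Eqs. (11) and (12), $f_h$ is odd in $b$ and $f_t$ is even. Cauchy's estimate then gives, uniformly on the contours,

$$
f_h=-\frac{b\,\omega^2}{\omega^2-c^2}+O(b^3),\qquad
f_t=-\frac{b^2\omega^2}{\omega^2-c^2}\int_c^\omega\Big(\frac cz\Big)^{2\nu}\frac{z\,dz}{z^2-1}+O(b^4).\tag{15}
$$

The error constants here and in Eqs. (17) and (18) depend on $\nu$ and $c$, but not on $N$.

We return to real $b$. The Mellin transform of $K_{\nu+1}$ [12], together with $Z_{\nu+1}(z)=1+O(z^2)$, gives for $0<{\rm Re}\,\sigma<2$

$$
\begin{aligned}
\int_{C_h}\frac{Z_{\nu+1}(\omega x_0)}{\omega^{1+\sigma}}\,d\omega&=\frac{1-m(\sigma)x_0^\sigma}{\sigma}+O(x_0^2),\\
m(\sigma)&=\Big(\frac i2\Big)^{\sigma}\frac{\Gamma(1-\frac\sigma2)\,\Gamma(1+\nu-\frac\sigma2)}{\Gamma(1+\nu)}.
\end{aligned}\tag{16}
$$

For radiation, $m(\sigma)=i^\sigma\Gamma(2-\sigma)$.

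At $\sigma=s$ this integral equals $\ell+O(1)$, where $\ell=(1-x_0^s)/s$, and the integral of the modulus is $O(1+\ell)$. The remainder in $f_h$ thus causes a relative error $O(b^2)$. In the leading term we split $\omega^2/(\omega^2-c^2)=1+c^2/(\omega^2-c^2)$. The second piece integrates to $-\frac12\ln(1-c^2)$, with error $O(s)+O(x_0^2(1+\ell))$. Hence

$$
\boxed{\;\mathcal T_h=-b\left[\frac{1-m(s)e^{-sN}}{s}-\frac12\ln(1-c^2)\right]\Big[1+O(b^2)+O(e^{-2N})\Big]\;}\tag{17}
$$

For radiation, the integral in $f_t$ equals $c\,({\rm artanh}\,c+i\pi/2)+O(1/\omega)$, and the same steps give

$$
\mathcal T_t=1-c\left({\rm artanh}\,c+\frac{i\pi}{2}\right)\big(1-e^{-sN}\big)+O(\alpha^2)+O(e^{-2N}).\tag{18}
$$

Equation (17) can be checked directly at first order in the radiation era. There $t=t_0\sin(cx)/cx$, so $(\partial_x^2+1)(x\gamma)=-\alpha t_0\cos(cx)/x$, with $\partial_x(x\gamma)=-\alpha t_0$ at $x_0\ll1$. This yields

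$$
\mathcal T_h\simeq-\alpha\left[1+\int_{x_0}^\infty e^{-ix}\cos(cx)\frac{dx}{x}\right]
\simeq-\alpha\left[N+1-\gamma_E-\frac{i\pi}2-\frac12\ln(1-c^2)\right],
$$

where $\gamma_E$ is Euler's constant. This agrees with the limit $s\to0$ of Eq. (17). The pole at $c=1$ in Eq. (1) is replaced by a logarithm, and the efficiency gains a factor of order $N^2$.

For radiation, at large $N$ and fixed $y=\alpha^2N$, Eq. (17) becomes

$$
|\mathcal T_h|^2=N\,\frac{(1-e^{-y})^2}{y}+O(1).\tag{19}
$$

The leading term is independent of the sound speed. It peaks at $e^y=1+2y$, that is at $\alpha\simeq1.12/\sqrt N$, where $|\mathcal T_h|^2\simeq0.407N$. By Eq. (18), $|\mathcal T_t|^2$ stays of order one.

The limit $N\to\infty$ can be controlled at any coupling. Since $u_h$ and $v_h$ decay as a power of $\omega$, we may set $Z_{\nu+1}=1$ in Eq. (14) and rotate the contour to the real axis. Using the two equations (11) in turn and integrating by parts gives

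$$
\mathcal T_h^\infty=\frac{2\nu}{b}\int_1^\infty u_h\frac{d\omega}{\omega}=-\frac{2\nu}{b}\,I,\qquad
I=-\frac2b\int_1^\infty\frac{v_h\,d\omega}{\omega^3}=1+\int_1^\infty\frac{u_h\,d\omega}{\omega(\omega^2-1)}.\tag{20}
$$

The function $\rho=(\omega^2-c^2)/(\omega^2-1)$ is positive and decreasing for $\omega>1$, so Eq. (11) implies

$$
\frac{d}{d\omega}\big(v_h^2+\rho u_h^2\big)=\Big(\frac{d\rho}{d\omega}-\frac{4\nu\rho}{\omega}\Big)u_h^2\le0.
$$

Thus $|v_h|\le b$ and $|I|\le1$ for all $b$, $\nu$ and $c<1$.

For radiation, the first of Eqs. (11) now gives $d(\omega u_h)/d\omega\ge-\alpha^2/(1-c^2)$, and so $u_h\ge-\alpha^2(1-1/\omega)/(1-c^2)$. Inserting this in the last form of Eq. (20), and using $\int_1^\infty d\omega/[\omega^2(\omega+1)]=1-\ln2$, we obtain

$$
\frac1\alpha\left[1-\frac{(1-\ln2)\,\alpha^2}{1-c^2}\right]\le|\mathcal T_h^\infty|\le\frac1\alpha.\tag{21}
$$

At weak coupling, the long-wavelength efficiency exceeds Eq. (1) by a factor of order $\alpha^{-4}$.

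We next treat the resonant case $c=1$. With $\zeta=\omega^2-1$ and $\vartheta=\zeta\,d/d\zeta$, Eq. (11) reduces to $u=-2\vartheta v/b$ and

$$
\Big(\vartheta^2+\frac{b^2}4\Big)v+\zeta\Big(\vartheta+\frac{s_-}2\Big)\Big(\vartheta+\frac{s_+}2\Big)v=0.
$$

Its solutions are

$$
v_\pm=\zeta^{\mu}\,{}_2F_1\Big(\mu+\frac{s_-}2,\mu+\frac{s_+}2;1+2\mu;-\zeta\Big),\qquad \mu=\pm\frac{ib}2.\tag{22}
$$

We use them in Eq. (13) without the Kronecker terms. We replace the half-line by a loop around $C_h$, normalized by $e^{2\pi i\mu}-1$. This amounts to defining the endpoint integral by analytic continuation in the exponent. No boundary terms arise, so the verification above applies unchanged.

Near $\zeta=0$ we have $u_\pm\simeq\mp iv_\pm$. At large $x$, therefore, $\hat t\simeq\frac12\Gamma(\mu)(ix/2)^{-\mu}Z_\nu(x)$ and $\hat\gamma\simeq\mp i\hat t$. Conservation of the product (4) gives

$$
\mathcal T_t\mp i\mathcal T_h=A_\pm\Big(\frac x2\Big)^{\pm ib/2}+O(1/x),\qquad
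A_\pm=\frac{i^\mu}{\Gamma(\mu)}\int_{C_h}v_\pm Z_{\nu+1}(\omega x_0)\frac{d\zeta}{\zeta}.\tag{23}
$$

For $N\to\infty$ we need the Mellin transform [12]

$$
\int_0^\infty\zeta^{\mu-1}{}_2F_1(a_1,a_2;a_3;-\zeta)\,d\zeta=\frac{\Gamma(\mu)\Gamma(a_1-\mu)\Gamma(a_2-\mu)\Gamma(a_3)}{\Gamma(a_1)\Gamma(a_2)\Gamma(a_3-\mu)},
$$

continued from $0<{\rm Re}\,\mu<{\rm Re}\,a_{1,2}$. It yields

$$
A_\pm^\infty=i^\mu\,\frac{\Gamma(1+2\mu)}{\Gamma(1+\mu)}\,\frac{\Gamma(\frac{s_-}2)\Gamma(\frac{s_+}2)}{\Gamma(\mu+\frac{s_-}2)\Gamma(\mu+\frac{s_+}2)}.\tag{24}
$$

Using $|i^\mu|^2=e^{\mp\pi b/2}$ and $|\Gamma(1+ib)/\Gamma(1+ib/2)|^2=1/\cosh(\pi b/2)$, we find

$$
\boxed{\;|\mathcal T_h^\infty|^2=\frac R2\left[1-\frac{\cos\big(b\ln\frac x2+2\arg A_+^\infty\big)}{\cosh(\pi b/2)}\right],\qquad
R=\left|\frac{\Gamma(\frac{s_-}2)\Gamma(\frac{s_+}2)}{\Gamma(\frac{s_-+ib}2)\Gamma(\frac{s_++ib}2)}\right|^2\;}\tag{25}
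$$

and $|\mathcal T_t^\infty|^2=R-|\mathcal T_h^\infty|^2$. The oscillation frequency agrees with Refs. [2,8]. However, the total energy is multiplied by $R$, which is approximately $(2\nu/b)^2$ at weak mixing. The contrast of the oscillation is $1/\cosh(\pi b/2)$. At long wavelengths, the multiple peaks anticipated in Ref. [2] for $\alpha\gtrsim1$ therefore fade exponentially as the coupling grows.

For radiation, finite $N$ is included by applying Eq. (16) to the two tails $\zeta^{-s_\pm/2}$ of Eq. (22):

$$
A_\pm=A_\pm^\infty-\frac{2i^\mu\Gamma(1+2\mu)}{\Gamma(\mu)}\sum_{(\sigma,\sigma')}\frac{\Gamma(\frac{\sigma'-\sigma}2)\,m(\sigma)\,e^{-\sigma N}}{\sigma\,\Gamma(\mu+\frac{\sigma'}2)\,\Gamma(1+\mu-\frac\sigma2)}+O(e^{-2N}).\tag{26}
$$

The sum runs over the two orderings of $(s_-,s_+)$, and $\alpha=1/2$ is understood as a limit. For $\alpha\ll1$ this gives $A_\pm\simeq1\pm i(1-e^{-sN})/\alpha$, with relative corrections $O(\alpha)$. Then

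$$
|\mathcal T_h|^2\simeq\left[\sin\varphi+\frac{1-e^{-sN}}{\alpha}\cos\varphi\right]^2,\qquad\varphi=\frac\alpha2\ln\frac x2.\tag{27}
$$

The resonant line of Eq. (1) corresponds to the first term alone.

A comment on the relation to the inflationary solutions is in order. For $\nu=1/2$, the variables $x\gamma$ and $\partial_x(xt)-\alpha\gamma$ obey equations equivalent to the de Sitter system of Refs. [5–7]. The entropy mass squared is $(2+\alpha^2)H^2$, and the roles of the two fields are exchanged. The radiation-era mode functions are thus related to known ones, and $R$ resembles the Gamma-function spectrum of Ref. [5]. Those works evolve the subhorizon vacuum outward and do not compute the transfer from the data (5).

Finally, we ask how much a time-dependent coupling can improve on Eq. (19). Suppose that $\alpha(\tau)$ acts for $N$ e-folds of radiation dominance and is switched off well before re-entry. Then $\mathcal T_h=\gamma/t_0$, with $\gamma$ given by Eq. (6) at leading order in gradients. Assume $|\alpha|\le\bar\alpha\le1/2$, set $t_0=1$, and define

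$$
\bar s=\tfrac12-\sqrt{\tfrac14-\bar\alpha^2},\qquad \kappa=\frac1{2(1-\bar s)},\qquad n=\ln\frac{x}{x_0}.
$$

The ratio $r=-Dt/t$ starts at zero and obeys $Dr=r^2-r+\alpha^2$. It cannot leave $[0,\bar s]$, because $Dr\ge0$ at $r=0$ and $Dr\le0$ at $r=\bar s$. The combination $\chi=t+Dt=(1-r)t$ satisfies $D\chi=-\alpha^2t$, so $D(\chi^2)\le-\alpha^2t^2/\kappa$. Hence $\int\alpha^2t^2dn\le\kappa$, and the Cauchy–Schwarz inequality gives

$$
|\mathcal T_h|^2=\Big(\int_0^N\alpha\,t\,dn\Big)^2\le\frac{N}{2(1-\bar s)}.\tag{28}
$$

To see that this is sharp at weak coupling, choose $\alpha=B^{-1/2}$ with $B=\bar\alpha^{-2}+2(N-n)$, and let $B_0$ be the initial value of $B$. Then $D\ln\chi\ge\kappa D\ln B$, so $t\ge\chi\ge(B/B_0)^\kappa$ and

$$
|\mathcal T_h|\ge\frac{\sqrt{B_0}}{2\kappa+1}\Big[1-(\bar\alpha^2B_0)^{-\kappa-1/2}\Big].
$$

For $\bar\alpha\to0$ with $\bar\alpha^2N\to\infty$, both bounds give $|\mathcal T_h|^2/N\to1/2$. The best constant coupling already reaches 81% of this ceiling.

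**Observational constraints.** Apart from changes in the number of relativistic species, $N$ is the logarithm of the ratio of the temperatures at $\tau_0$ and at re-entry. PTA modes re-enter near $0.1$ GeV, so a coupling present from $10^{12}$ GeV gives $N\simeq30$. The table evaluates Eqs. (1), (17) and (18) for $N=30$ and $c^2=1/2$, where the two normalizations agree. It also lists the GW share of the tensor energy, $\mathcal F=|\mathcal T_h|^2/(|\mathcal T_h|^2+|\mathcal T_t|^2)$.

| $\alpha$ | Efficiency, Eq. (1) | Efficiency, Eq. (17) | $\mathcal F$ |
|---|---|---|---|
| 0.03 | 0.0036 | 0.83 | 0.46 |
| 0.2 | 0.16 | 12 | 0.93 |

Ref. [3] obtained the PTA amplitude by assuming unit efficiency at $c\simeq1$. That assumption on the sound speed is unnecessary. With $\alpha\simeq0.2$, the same signal follows from a nonresonant field whose $\Omega_*$ is about twelve times smaller.

The spectral shape also changes. For $N\gg1$ and $\alpha^2N\ll1$, we have $\Omega_{\rm GW}\propto\mathcal P_t(k)\ln^2(k\tau_0)$ off resonance. The shape follows $\mathcal P_t(k)$ alone when $\alpha^2N\gg1$.

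Nucleosynthesis constrains the sum $\Omega_{\rm GW,r}+\Omega_{t,\rm r}$. Following the estimates of Ref. [2], we require this sum to be below about $10^{-2}$ and use $\Omega_{\rm GW,0}\sim10^{-5}\,\Omega_{\rm GW,r}$. This gives

$$
\Omega_{\rm GW,0}\lesssim10^{-7}\,\mathcal F,\qquad \Omega_*\lesssim\frac{10^{-2}}{|\mathcal T_h|^2+|\mathcal T_t|^2}.\tag{29}
$$

For fixed $c<1$, weak coupling and $\alpha^2N\gtrsim1$, Eqs. (17) and (18) give $\mathcal F=1-O(\alpha^2)$. The largest nonresonant signal therefore rises from order $10^{-7}\alpha^2$ [2] to order $10^{-7}$.

All of these results concern the quadratic action (2). Linearity requires $\mathcal P_h=24\,\Omega_{\rm GW,r}\ll1$, which becomes marginal at the top of the range (29). In that regime, black-hole formation from second-order density perturbations [13] should be reassessed using the amplified metric spectrum. We have not studied this effect or the lower-helicity components of the spin-2 field.

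**Summary.** We derived the exact kernel for GWs induced by an extra tensor field after inflation. It is given by Eq. (14) for unequal sound speeds and by Eq. (23) for equal ones. The metric perturbation grows outside the horizon until the mixing has drained the extra field, so efficient production needs neither resonance nor strong coupling. In the radiation era the efficiency reaches $0.407N$ for a constant coupling, and asymptotically $N/2$ for an optimal weak time-dependent coupling acting before re-entry. The earlier estimate was at most unity. Almost all of the tensor energy allowed by nucleosynthesis can thus be in observable GWs.
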